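# Reciprocal polynomials, bounded Littlewood sums and last passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisi and Zygouras proved that the law of antidiagonally symmetric last passage percolation has three equivalent expressions: a bounded Littlewood sum of Schur polynomials, a single polynomial interpolating between symplectic and odd orthogonal characters, and a bounded Cauchy sum of such polynomials. We give a short elementary proof of this theorem for all values of the parameters. The new ingredient is a uniqueness lemma for polynomials that are palindromic in each variable, which identifies the Littlewood sum with the interpolating polynomial without evaluating either. The same lemma yields the Weyl-type formula for the interpolating polynomials of arbitrary shape.

## 1. Introduction

Characters of the classical groups are generating functions of arrays of interlacing partitions. Such arrays also encode Last Passage Percolation (LPP), in which one maximizes a sum of random weights over directed lattice paths. Baik and Rains [BR01] used this link to express the laws of several symmetric LPP models through Schur polynomials. Bisi and Zygouras [BZ22] then introduced polynomials $s^{\mathrm{CB}}_\lambda(x;\beta)$ that interpolate between characters of type C, at $\beta=0$, and type B, at $\beta=1$. Their main result [BZ22, Theorem 4.1], restated below as Theorem 3.1, is the equality of four quantities:

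- $A$, the suitably normalized probability that an antidiagonally symmetric LPP time is at most $2u$;
- $B$, a weighted sum of Schur polynomials $s_\mu$ over $\mu_1\le 2u$;
- $C$, an interpolating polynomial of rectangular shape;
- $D$, a sum of products of two interpolating polynomials.

The identities $A=C$ and $C=D$ come from natural operations on patterns, once $C$ is known to be symmetric. The difficulty lies in reaching $B$, and two routes are available.

The first route proves $A=B$ by a second application of the Robinson–Schensted–Knuth (RSK) correspondence, now to the whole square matrix [BR01]. One must then determine how the antidiagonal symmetry acts on tableaux, and how the antidiagonal entries govern the parities of the rows. For $\beta=0$, Betea [Bet18] gives a version based on column insertion and Greene's theorem.

The second route treats $B=C$ as a *bounded Littlewood identity*. Identities of this kind have been proved by partial fractions [Mac95, Ste90b], induction on determinants [Bre98], Pfaffians [Ste90a, Oka98, HKKO26] and Koornwinder theory [RW21]. Refinements by the number of odd rows are due to Goulden [Gou92] and Krattenthaler [Kra98], and the direct proof of $B=C$ in [BZ22] quotes the latter.

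Our proof starts from the fact that a palindromic polynomial in one variable is determined by the lower half of its coefficients. Lemma 5.2 extends this to several variables by looking at one extreme monomial. Both $B$ and $C$ are palindromic in each variable, up to an explicit factor, because they are built from sums over intervals. Removing the bound $u$ does not change their "lower halves", and it turns both into the same product. Hence $B=C$.

Thus the second RSK correspondence, Greene's theorem and the known bounded identities all become unnecessary. So do the bijection between orthogonal and symplectic patterns and the Weyl formula of type C, from which [BZ22] obtains the symmetry of $C$. We use only textbook formulas for ordinary Schur polynomials.

To our knowledge the uniqueness argument of Section 5 is new. The arguments for $A=C$ and $C=D$ follow the ideas of [BZ22], and we give them in full.

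**Organization of the article.** Section 2 contains the definitions and Section 3 the statement of the theorem. Sections 4, 5 and 6 prove $A=C$, $B=C$ and $C=D$, respectively. Section 7, which is not needed for the theorem, derives the Weyl-type formula.

## 2. Patterns and Schur polynomials

An ***$n$-partition*** is an integer partition with at most $n$ non-zero parts. Partitions are padded with zeros when convenient. An ***$n$-half-partition*** is a weakly decreasing $n$-tuple in $\frac12+\mathbb Z_{\ge0}$. We write $|\lambda|$ for the sum of the parts of $\lambda$ and $\operatorname{odd}(\lambda)$ for the number of odd parts. We set $u^n=(u,\dots,u)$ and $u^n-\kappa=(u-\kappa_n,\dots,u-\kappa_1)$. A sum over $\lambda\subseteq u^n$ runs over the $n$-partitions with $\lambda_1\le u$ if $u$ is an integer, and over the $n$-half-partitions with $\lambda_1\le u$ otherwise. Throughout, $0^0=1$.

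The interlacing relation $\mu\prec\lambda$ means that $\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for all $i$. Given partitions $\mu,\nu$, put $a_i=\max(\mu_i,\nu_i)$ and $b_i=\min(\mu_i,\nu_i)$. Then

$$
\begin{aligned}
\rho\prec\mu,\nu&\iff a_{i+1}\le\rho_i\le b_i\ \text{ for all } i\ge1,\\
\pi\succ\mu,\nu&\iff \pi_1\ge a_1\ \text{ and }\ a_{i+1}\le\pi_{i+1}\le b_i\ \text{ for all } i\ge1,\\
|\mu|+|\nu|&=a_1+\sum_{i\ge1}(a_{i+1}+b_i).
\end{aligned}
\tag{2.1}
$$

### 2.1. Schur polynomials of type A

Let $\Delta_k=\prod_{1\le i<j\le k}(p_i-p_j)$. The Schur polynomial of a $k$-partition $\lambda$ is given by

$$
\Delta_k\, s_\lambda(p_1,\dots,p_k)=\det_{1\le i,j\le k}\big(p_j^{\lambda_i+k-i}\big),
\tag{2.2}
$$

and $s_\lambda(p_1,\dots,p_k)=0$ if $\lambda$ has more than $k$ parts. We use the branching rule and the Pieri rule [Mac95, §I.5]:

$$
\sum_{\kappa\prec\lambda}p_k^{|\lambda|-|\kappa|}\,s_\kappa(p_1,\dots,p_{k-1})=s_\lambda(p_1,\dots,p_k),
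\tag{2.3}
$$

$$
\sum_{\lambda\succ\kappa}x^{|\lambda|-|\kappa|}\,s_\lambda(p_1,\dots,p_k)=s_\kappa(p_1,\dots,p_k)\prod_{i=1}^k\frac1{1-xp_i}.
\tag{2.4}
$$

We also use the classical unbounded Littlewood identity [Mac95, §I.5, Example 8]:

$$
\sum_\mu\beta^{\operatorname{odd}(\mu)}s_\mu(p_1,\dots,p_k)=c_k,
\qquad
c_k:=\frac{\prod_{i=1}^k(1+\beta p_i)}{\prod_{1\le i\le j\le k}(1-p_ip_j)}.
\tag{2.5}
$$

For completeness, Remark 5.7 deduces (2.5) from (2.3) and (2.4).

### 2.2. Split orthogonal patterns and zigzags

Let $\lambda$ be an $n$-partition or $n$-half-partition. A ***split orthogonal pattern*** [Pro94] of shape $\lambda$ consists of rows $z_i=(z_{i,1},\dots,z_{i,\lceil i/2\rceil})$, for $1\le i\le2n$, with entries in $\frac12\mathbb Z_{\ge0}$, such that:

- $z_{2n}=\lambda$;
- each of the inequalities $z_{i+1,j+1}\le z_{i,j}\le z_{i+1,j}$ holds whenever its entries exist;
- all entries lie in $\lambda_1+\mathbb Z$, except possibly the entries $z_{2k-1,k}$.

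Let $\mathfrak a(z)$ be the number of entries outside $\lambda_1+\mathbb Z$, and let $|z_0|=0$. The ***CB-interpolating Schur polynomial*** of [BZ22] is

$$
s^{\mathrm{CB}}_\lambda(p_1,\dots,p_n;\beta)=\sum_z\beta^{\mathfrak a(z)}\prod_{k=1}^np_k^{|z_{2k}|-2|z_{2k-1}|+|z_{2k-2}|},
$$

where $z$ runs over the patterns of shape $\lambda$. For $n=0$ it equals $1$.

As in [BZ22, Section 5], we fix $u\in\frac12\mathbb Z_{\ge0}$ and subtract all entries from $u$. This leads to the following objects.

**Definition 2.1.** A ***zigzag*** of length $n$ is a sequence of integer partitions

$$
\varnothing=\kappa^0\prec\pi^1\succ\kappa^1\prec\pi^2\succ\dots\prec\pi^n\succ\kappa^n
$$

together with marks $\eta_1,\dots,\eta_n\in\{0,1\}$. Its ***weight*** is

$$
\prod_{k=1}^n(\beta p_k)^{\eta_k}\,p_k^{2|\pi^k|-|\kappa^{k-1}|-|\kappa^k|},
$$

and its $k$-th ***level*** is $2\pi^k_1+\eta_k$. We denote by $Z_\kappa(p_1,\dots,p_n)$ the total weight of the zigzags that end at $\kappa^n=\kappa$ and have all levels at most $2u$.

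Since $\pi^k$ and $\kappa^k$ have at most $k$ parts, $Z_\kappa$ is a polynomial.

**Proposition 2.2.** *If $\kappa$ is an $n$-partition with $\kappa_1\le u$, then*

$$
Z_\kappa(p_1,\dots,p_n)=(p_1\cdots p_n)^u\,s^{\mathrm{CB}}_{u^n-\kappa}(p_1,\dots,p_n;\beta).
$$

*Proof.* Let $\tilde\pi^k$ be $\pi^k$ with $\eta_k/2$ added to its first part. This does not affect interlacing with the integer partitions $\kappa^{k-1}$ and $\kappa^k$, and the bound on the level becomes $\tilde\pi^k_1\le u$. Put

$$
z_{2k-1}=u^k-\tilde\pi^k,\qquad z_{2k}=u^k-\kappa^k .
$$

The conditions on the zigzag turn into the conditions on a split orthogonal pattern of shape $u^n-\kappa$. Every such pattern arises exactly once, since its entries are at most $z_{2n,1}\le u$. Finally, $\mathfrak a(z)=\sum_k\eta_k$ and

$$
u+|z_{2k}|-2|z_{2k-1}|+|z_{2k-2}|=\eta_k+2|\pi^k|-|\kappa^{k-1}|-|\kappa^k|. \qquad\square
$$

## 3. Identities for antidiagonally symmetric last passage percolation

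Let $p_1,\dots,p_N\in(0,1)$ and $\beta\ge0$. Consider a random matrix $(W_{i,j})_{1\le i,j\le N}$ with $W_{i,j}=W_{N+1-j,N+1-i}$. Its entries with $i+j\le N+1$ are independent, and for $m\in\mathbb Z_{\ge0}$

$$
\mathbb P(W_{i,j}=m)=
\begin{cases}
(1-p_{N+1-i}\,p_j)\,(p_{N+1-i}\,p_j)^m&\text{if } i+j<N+1,\\[4pt]
\dfrac{1-p_j^2}{1+\beta p_j}\,\beta^{m\bmod2}\,p_j^m&\text{if } i+j=N+1.
\end{cases}
\tag{3.1}
$$

A *directed path* has steps $(1,0)$ and $(0,1)$. Let $L$ be the largest sum of entries of $W$ along a directed path from $(1,1)$ to $(N,N)$.

**Theorem 3.1** ([BZ22, Theorem 4.1]). *For every $u\in\frac12\mathbb Z_{\ge0}$ and every integer $n$ with $\lceil N/2\rceil\le n\le N$, we have $A=B=C=D$, where*

$$
\begin{aligned}
A&:=c_N\,\mathbb P(L\le2u),\\
B&:=\sum_{\mu\subseteq(2u)^N}\beta^{\operatorname{odd}(\mu)}\,s_\mu(p_1,\dots,p_N),\\
C&:=(p_1\cdots p_N)^u\,s^{\mathrm{CB}}_{u^N}(p_1,\dots,p_N;\beta),\\
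D&:=(p_1\cdots p_N)^u\sum_{\lambda\subseteq u^{N-n}}s^{\mathrm{CB}}_{(u^{2n-N},\lambda)}(p_1,\dots,p_n;\beta)\;s^{\mathrm{CB}}_\lambda(p_{n+1},\dots,p_N;\beta).
\end{aligned}
$$

By Proposition 2.2, $C=Z_\varnothing(p_1,\dots,p_N)$, and we always use $C$ in this form. We prove $B=C=D$ as polynomial identities, for an arbitrary real $\beta$.

## 4. Growth of zigzags and proof of $A=C$

This section is the argument of [BZ22, Section 5.1], with the required RSK bijection constructed by the standard local rule for growth diagrams [Fom95, Kra06].

Write $W_{N+1-k,k}=2X_{N+1-k,k}+\eta_k$ with $\eta_k\in\{0,1\}$, and put $X_{i,j}=W_{i,j}$ for $i+j\le N$. By (3.1), the probability of a configuration $(X,\eta)$ is

$$
\frac1{c_N}\prod_{k=1}^N(\beta p_k)^{\eta_k}\prod_{i+j\le N+1}(p_{N+1-i}\,p_j)^{X_{i,j}}.
\tag{4.1}
$$

Let $G(i,j)$ be the largest sum of entries of $X$ along a directed path from $(1,1)$ to $(i,j)$. A path to $(N,N)$ meets the antidiagonal exactly once. An optimal way to leave that site is the mirror image of an optimal way to reach it, so

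$$
L=\max_{1\le k\le N}\big(2G(N+1-k,k)+\eta_k\big).
\tag{4.2}
$$

Fix partitions $\mu,\nu$. By (2.1), the rule

$$
\pi_1=a_1+w,\qquad \pi_{i+1}=a_{i+1}+b_i-\rho_i\quad(i\ge1)
\tag{4.3}
$$

is a bijection from the pairs $(\rho,w)$ with $\rho\prec\mu,\nu$ and $w\in\mathbb Z_{\ge0}$ to the partitions $\pi\succ\mu,\nu$. It satisfies $|\pi|=|\mu|+|\nu|-|\rho|+w$.

Set $\Lambda(i,0)=\Lambda(0,j)=\varnothing$. For $i,j\ge1$ with $i+j\le N+1$, in increasing order of $i+j$, let $\Lambda(i,j)$ be the output of (4.3) for

$$
\mu=\Lambda(i-1,j),\quad \nu=\Lambda(i,j-1),\quad \rho=\Lambda(i-1,j-1),\quad w=X_{i,j}.
$$

By induction,

$$
\Lambda(i,j)_1=G(i,j),\qquad |\Lambda(i,j)|=\sum_{i'\le i,\ j'\le j}X_{i',j'}.
\tag{4.4}
$$

The partitions $\pi^k=\Lambda(N+1-k,k)$ and $\kappa^k=\Lambda(N-k,k)$, with the marks $\eta_k$, form a zigzag of length $N$ ending at $\varnothing$. Every such zigzag comes from exactly one $(X,\eta)$. Indeed, we can invert (4.3) in decreasing order of $i+j$, and the partitions recovered on the axes are empty because they are contained in $\kappa^0$ or $\kappa^N$.

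By (4.4), $|\pi^k|-|\kappa^{k-1}|$ is the sum of column $k$ of $X$, and $|\pi^k|-|\kappa^k|$ is the sum of row $N+1-k$. So the weight of the zigzag is $c_N$ times (4.1). By (4.2) and (4.4), its largest level is $L$. Hence $A=Z_\varnothing=C$. $\square$

## 5. Reciprocal polynomials and proof of $B=C$

From now on the $p_k$ are indeterminates, $\beta$ is a real number, and $v=\lfloor u\rfloor$. Omitted arguments are $p_1,\dots,p_N$.

### 5.1. A uniqueness lemma

For $m\in\mathbb Z_{\ge0}$, put

$$
\theta_m(x)=x^{\lfloor m/2\rfloor}(1+\beta x)^{m\bmod2}.
$$

Let $I$ be the ideal $(p_1^{v+1},p_2^{v+2},\dots,p_N^{v+N})$ of $\mathbb R[[p_1,\dots,p_N]]$.

**Definition 5.1.** A polynomial $F$ is ***reciprocal*** if, for each $k$, the function $F/\theta_{2u}(p_k)$ is invariant under $p_k\mapsto p_k^{-1}$. For power series $F$ and $H$, we write $F\equiv H$ if $\Delta_N(F-H)\in I$.

For integer $u$, reciprocal just means palindromic about the exponent $u$ in each variable. A series lies in $I$ exactly when all its monomials do. Congruences can therefore be multiplied by any power series, and added in any formally convergent sum.

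**Lemma 5.2.** *If $F$ and $H$ are reciprocal polynomials and $F\equiv H$, then $F=H$.*

*Proof.* By linearity we may take $H=0$. Suppose that $F\ne0$, and let $(e_1,\dots,e_N)$ be the lexicographically smallest exponent vector occurring in $F$.

Fix $k$, and let $f(p_k)$ be the coefficient of $\prod_{j\ne k}p_j^{e_j}$ in $F$. The lowest exponent in $f$ is $e_k$, and $f(x)\,\theta_{2u}(x^{-1})=f(x^{-1})\,\theta_{2u}(x)$. Comparing lowest exponents on the two sides gives

$$
2e_k\le e_k+\deg f=v+\deg\theta_{2u}\le2v+1,
$$

so $e_k\le v$.

The lexicographically smallest monomial of $\Delta_N$ is $\prod_kp_k^{k-1}$. That of $\Delta_NF$ is therefore $\prod_kp_k^{e_k+k-1}$, which is not in $I$. This contradicts $F\equiv0$. $\square$

It remains to show that $B$ and $C$ are reciprocal and congruent.

### 5.2. Both sides are reciprocal

For integers $0\le a\le b$, let $S_{a,b}(x)=\sum_{m=a}^b\beta^{m\bmod2}x^{m-a}$.

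**Lemma 5.3.** *The function $S_{a,b}\,\theta_a/\theta_b$ is invariant under $x\mapsto x^{-1}$.*

*Proof.* If $b-a$ is even, the coefficients of $S_{a,b}$ form a palindrome and $\theta_a/\theta_b=x^{-(b-a)/2}$. If $b-a=2r+1$, put $g=x^{-r}+x^{-r+2}+\dots+x^r$. The function then equals $g$ for even $a$, and $(1+\beta x)(1+\beta x^{-1})\,g$ for odd $a$. $\square$

**Proposition 5.4.** *The polynomial $B$ and all the polynomials $Z_\kappa$ are reciprocal.*

*Proof.* Since $B$ is symmetric, it suffices to consider the variable $p_N$. By (2.3),

$$
B=\sum_{\nu\subseteq(2u)^{N-1}}s_\nu(p_1,\dots,p_{N-1})\prod_{i=1}^NS_{\nu_i,\nu_{i-1}}(p_N),
\qquad \nu_0:=2u,\quad\nu_N=0,
$$

because for fixed $\nu$ each part $\mu_i$ ranges freely from $\nu_i$ to $\nu_{i-1}$. The ratios $\theta_{\nu_i}/\theta_{\nu_{i-1}}$ have product $1/\theta_{2u}$, so Lemma 5.3 gives the claim.

For $Z_\kappa$, fix $k$ and all the data of a zigzag except $\pi^k$ and $\eta_k$. Apply (2.1) with $\mu=\kappa^{k-1}$ and $\nu=\kappa^k$. The level $2\pi_1^k+\eta_k$ ranges from $2a_1$ to $2u$, and each $\pi^k_{i+1}$ ranges independently from $a_{i+1}$ to $b_i$. With $x=p_k$, the $k$-th factor of the weight thus sums to

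$$
x^{a_1}S_{2a_1,2u}(x)\prod_{i\ge1}\ \sum_{m=a_{i+1}}^{b_i}x^{2m-a_{i+1}-b_i},
$$

and the other factors do not involve $x$. Each sum over $m$ is invariant under $x\mapsto x^{-1}$. Since $x^{a_1}=\theta_{2a_1}$, Lemma 5.3 again gives the claim. $\square$

The symmetry used here, reflection of an entry within its allowed interval, is the one behind the Bender–Knuth involutions [BK72]. See [Gut23] for such involutions in types B and C.

### 5.3. Both sides are congruent to the Littlewood product

**Lemma 5.5.** *Let $1\le k\le N$ and $\eta\in\{0,1\}$. If $\pi$ is a partition with $\pi_1+\eta>v$, then $p_k^\eta\, s_\pi(p_1,\dots,p_k)\equiv0$.*

*Proof.* As $\Delta_k$ divides $\Delta_N$, it suffices to show that $p_k^\eta\Delta_ks_\pi(p_1,\dots,p_k)\in I$. By (2.2), every monomial of $\Delta_ks_\pi(p_1,\dots,p_k)$ contains $p_j^{\pi_1+k-1}$ for some $j\le k$. If $j<k$, this exponent is at least $v+j$, because $\pi_1\ge v$. If $j=k$, the factor $p_k^\eta$ raises it to at least $v+k$. $\square$

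**Proposition 5.6.** *We have $B\equiv c_N$, and $Z_\kappa\equiv c_N\,s_\kappa$ for every partition $\kappa$.*

*Proof.* By (2.5), $c_N-B$ is a sum of multiples of polynomials $s_\mu$ with $\mu_1>2u\ge v$. Lemma 5.5 gives $B\equiv c_N$.

Next consider zigzags with no bound on the levels. Their weights can be summed formally, because the degree of a weight in the $p_j$ is at least $\max_k|\pi^k|$. We claim that those of length $k$ ending at $\kappa^k$ have total weight $c_k\,s_{\kappa^k}(p_1,\dots,p_k)$. This is clear for $k=0$. Assume it for $k-1$, fix $\pi^k,\eta_k,\kappa^k$, and sum over all the earlier data. By (2.3), the result is

$$
c_{k-1}\,(\beta p_k)^{\eta_k}\,s_{\pi^k}(p_1,\dots,p_k)\,p_k^{|\pi^k|-|\kappa^k|}.
\tag{5.1}
$$

Summing over $\eta_k$, and over $\pi^k$ by (2.4), proves the claim.

Hence $c_Ns_\kappa-Z_\kappa$ is the total weight of the zigzags of length $N$ that end at $\kappa$ and have some level above $2u$. Group them by the *last* index $k$ with such a level, and by the data $(\pi^j,\eta_j,\kappa^j)_{j\ge k}$. Within a group the earlier levels are unrestricted, so the group's total weight is a multiple of (5.1). Moreover $2\pi^k_1+\eta_k>2u$ implies $\pi^k_1+\eta_k>v$. By Lemma 5.5, the weight of every group is congruent to $0$. $\square$

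**Proof of $B=C$.** The polynomials $B$ and $C=Z_\varnothing$ are reciprocal by Proposition 5.4, and both are congruent to $c_N$ by Proposition 5.6. By Lemma 5.2 they are equal. $\square$

**Remark 5.7.** Lemma 5.3 also proves (2.5). For a partition $\nu$, let $P=\prod_{i\ge1}S_{\nu_{i+1},\nu_i}$, so that $P/\theta_{\nu_1}$ is invariant under $x\mapsto x^{-1}$. Let $q=1+\beta x$ if $\nu_1$ is even and $q=\beta+x$ if $\nu_1$ is odd. Then

$$
\sum_{\mu\succ\nu}\beta^{\operatorname{odd}(\mu)}x^{|\mu|-|\nu|}
=\frac{q\,P(x)}{1-x^2}
=\frac{1+\beta x}{1-x^2}\,x^{\nu_1}P(x^{-1})
=\frac{1+\beta x}{1-x^2}\sum_{\rho\prec\nu}\beta^{\operatorname{odd}(\rho)}x^{|\nu|-|\rho|}.
$$

Set $x=p_k$, multiply by $s_\nu(p_1,\dots,p_{k-1})$ and sum over $\nu$. Applying (2.3) on the left and (2.4) on the right gives (2.5) by induction on $k$.

## 6. Decomposition of zigzags and proof of $C=D$

For $\beta\in\{0,1\}$ this identity is due to Okada [Oka98]. We use the pattern decomposition of [BZ22, Section 6.1], which here amounts to cutting a zigzag in two.

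Cut a zigzag counted by $Z_\varnothing(p_1,\dots,p_N)$ at $\kappa=\kappa^n$. The first piece is a zigzag of length $n$ ending at $\kappa$. The second piece, read backwards, is a zigzag of length $N-n$ ending at $\kappa$. Each level and each factor of the weight is unchanged by the reversal, so

$$
C=\sum_\kappa Z_\kappa(p_1,\dots,p_n)\,Z_\kappa(p_N,p_{N-1},\dots,p_{n+1}),
$$

where $\kappa$ runs over the $(N-n)$-partitions with $\kappa_1\le u$. Since $C=B$ is symmetric, we may put the last $N-n$ variables back in their natural order.

Now $\lambda=u^{N-n}-\kappa$ runs over all $\lambda\subseteq u^{N-n}$. As $n\ge N-n$, we also have $u^n-\kappa=(u^{2n-N},\lambda)$. Applying Proposition 2.2 to both factors gives $C=D$, which completes the proof of Theorem 3.1. $\square$

## 7. A Weyl-type formula for the interpolating polynomials

The uniqueness lemma also recovers [BZ22, Theorem 3.5], which is deduced there from an algorithmic bijection and the Weyl formula of type C. Write $\langle m\rangle_x=x^m-x^{-m}$ and

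$$
f_\ell(x)=
\begin{cases}
\langle\ell\rangle_x+\beta\langle\ell-1\rangle_x&\text{if }\ell\in\mathbb Z,\\[2pt]
(\beta x^{1/2}+x^{-1/2})\,\langle\ell-\tfrac12\rangle_x&\text{if }\ell\in\frac12+\mathbb Z.
\end{cases}
$$

**Theorem 7.1.** *For every $N$-partition or $N$-half-partition $\lambda$,*

$$
s^{\mathrm{CB}}_\lambda(p_1,\dots,p_N;\beta)=\frac{\det_{1\le i,j\le N}\big(f_{\lambda_i+N-i+1}(p_j)\big)}{\det_{1\le i,j\le N}\big(\langle N-i+1\rangle_{p_j}\big)}.
$$

*Proof.* Take $u=\lambda_1$ and $\kappa=u^N-\lambda$, and let $R$ be the right-hand side multiplied by $(p_1\cdots p_N)^u$. By Proposition 2.2, we must show that $R=Z_\kappa$.

For an integer $m\ge1$, the ratio $\langle m\rangle_x/\langle1\rangle_x$ is a monic polynomial of degree $m-1$ in $x+x^{-1}$. With $y_j=p_j+p_j^{-1}$, the denominator is therefore $\prod_j\langle1\rangle_{p_j}\prod_{i<j}(y_i-y_j)$. Likewise, $x^uf_\ell(x)$ is $\theta_{2u}(x)\langle1\rangle_x$ times a polynomial in $x+x^{-1}$. Since the numerator is alternating, $R$ is $\prod_j\theta_{2u}(p_j)$ times a polynomial in the $y_j$.

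Now multiply column $j$ of the numerator by $-p_j^{u+N}$ and column $j$ of the denominator by $-p_j^N$, and reverse the order of the rows in both. The new ratio is $R$, and the new denominator is $\Delta_N\prod_{i\le j}(1-p_ip_j)$. Row $i$ of the numerator has $\ell=u-\kappa_i+i\ge1$, and its $j$-th entry is

$$
(1+\beta p_j)\,p_j^{\kappa_i+N-i}-q_j\,p_j^{u+N+\ell-1},
$$

where $q_j=\beta+p_j$ if $u$ is an integer and $q_j=1+\beta p_j$ otherwise.

These entries are polynomials and no $p_j$ divides the denominator. So the Laurent polynomial $R$ is a polynomial, and it is reciprocal by the form found above. The second term of each entry is divisible by $p_j^{v+N}$ and thus lies in $I$. By (2.2), it follows that $R\equiv c_Ns_\kappa$. Propositions 5.4 and 5.6 and Lemma 5.2 now give $R=Z_\kappa$. $\square$
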